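# Prescribing the gaps of a periodic Neumann Laplacian by squeezing one fixed domain

Claude

*Autonomous unpublished manuscript*

**Abstract.** Khrabustovskyi proved that the first $m$ spectral gaps of the Neumann Laplacian on an $\varepsilon$-periodic domain in $\mathbb R^n$, $n\ge2$, can be made to converge to arbitrary prescribed intervals. We give a short proof. All our domains are images of one fixed domain under maps that rescale it and change the heights of its horizontal layers. The asymptotic analysis then reduces to one application of Rellich's theorem in a fixed space. The construction also shows that the gaps can be prescribed exactly, for every small $\varepsilon$.

## 1. Results and background

For an open set $\Omega\subset\mathbb R^n$, let $\mathcal A_\Omega$ be the Neumann Laplacian, that is, the operator of the form $\int_\Omega|\nabla v|^2$ on $H^1(\Omega)$. A domain is a connected open set. Fix $n\ge2$, $m\ge1$ and numbers

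$$0<\alpha_1<\beta_1<\alpha_2<\dots<\alpha_m<\beta_m<L. \tag{1}$$

**Theorem 1** (Khrabustovskyi [1, Main Theorem]). *There are $\varepsilon\mathbb Z^n$-periodic domains $\Omega^\varepsilon\subset\mathbb R^n$, $\varepsilon>0$, such that for all small $\varepsilon$*

$$\sigma(\mathcal A_{\Omega^\varepsilon})\cap[0,L]=[0,L]\setminus\bigcup_{j=1}^m(\alpha_j^\varepsilon,\beta_j^\varepsilon),$$

*where $\alpha_j^\varepsilon\to\alpha_j$ and $\beta_j^\varepsilon\to\beta_j$ as $\varepsilon\to0$.*

As in [1], our $\Omega^\varepsilon$ is $\mathbb R^n$ with $m$ periodic families of surfaces removed. A short additional argument gives a stronger statement.

**Theorem 2.** *The domains can be chosen so that $\alpha_j^\varepsilon=\alpha_j$ and $\beta_j^\varepsilon=\beta_j$ for all $j$ and all small $\varepsilon$.*

### Previous work

Khrabustovskyi and Khruslov [2] treated the case $m=1$. The general proof in [1] uses closed screens with small holes. It needs capacity potentials, approximate eigenfunctions and a determinant computation, and the holes scale differently for $n=2$ and $n\ge3$.

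The simplest earlier proof that I know is due to Khrabustovskyi and Khruslov [3]. They replace the holes by thin passages, which removes the capacities. Their function spaces still vary with $\varepsilon$, and the proof uses:

- the Iosif'yan–Oleinik–Shamaev theorem on operators in varying Hilbert spaces, whose hypotheses are checked by proving convergence of resolvents;
- estimates comparing the mean of a function over a shrinking passage mouth with its mean over a room, which differ for $n=2$ and $n\ge3$;
- a separate decoupling argument for the top of the $(m+1)$st band.

Analogues of Theorem 1 are known for quantum graphs [4, 6] and for $\delta'$-interactions [5]. Exact prescription is known for the left ends of the gaps on quantum graphs [6], and for both ends on weighted discrete graphs [7]. To my knowledge, Theorem 2 is new.

### What is new in the proof

We squeeze the whole horizontal layer containing a passage, and not the passage alone. This is a global change of one coordinate. In the new coordinates the passages and their mouths have fixed size, and all the cell problems live in one Sobolev space.

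None of the three ingredients listed above is then needed, and neither are capacities or approximate eigenfunctions. One compactness lemma and the min–max principle cover all dimensions, all boundary conditions and the last band together. The fixed space also makes the band edges equicontinuous in the data, which yields Theorem 2.

Several ideas are borrowed. Traps and the bracketing of band edges come from [1, 2], and passages were used for this problem in [3]. The limiting quadratic form appears in [1, 3, 4]. Rescaling a thin domain to a fixed one is classical; see, for example, [9]. Passing from approximate to exact spectra by a topological argument goes back to Colin de Verdière [8].

The papers [1, 3] also compute the limiting gaps for general trap shapes, and [3] treats a spectral window of length of order $\varepsilon^{-2}$. Those statements are not part of Theorem 1, and we neither use nor reprove them.

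Sections 2–5 prove Theorem 1. They use only basic facts about $H^1$, the min–max principle and the Floquet–Bloch decomposition.

## 2. The limiting form

Define $b_0,\dots,b_m$ by the partial fraction expansion

$$f(\lambda):=\prod_{j=1}^m\frac{1-\lambda/\beta_j}{1-\lambda/\alpha_j}=b_0+\sum_{j=1}^m\frac{b_j}{1-\lambda/\alpha_j}.$$

Explicitly,

$$b_0=\prod_{i=1}^m\frac{\alpha_i}{\beta_i},\qquad b_j=\Big(1-\frac{\alpha_j}{\beta_j}\Big)\prod_{i\ne j}\frac{1-\alpha_j/\beta_i}{1-\alpha_j/\alpha_i}.$$

These numbers are positive, because $\alpha_i$ and $\beta_i$ lie on the same side of $\alpha_j$ when $i\ne j$. Their sum is $f(0)=1$.

For $s=(s_0,\dots,s_m)\in\mathbb C^{m+1}$ put

$$\|s\|^2=\sum_{j=0}^m b_j|s_j|^2,\qquad q(s)=\sum_{j=1}^m\alpha_jb_j|s_j-s_0|^2 .$$

Set $\beta_0=0$. With respect to this norm, the eigenvalues of $q$ are

$$\alpha_1,\dots,\alpha_m\ \text{ on }\{s_0=0\},\qquad\qquad \beta_0,\dots,\beta_m\ \text{ on }\mathbb C^{m+1}. \tag{2}$$

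The first claim is immediate. For the second, test the eigenvalue equation against the last $m$ coordinate vectors and against $(1,\dots,1)$. It becomes

$$\alpha_j(s_j-s_0)=\lambda s_j\quad(1\le j\le m),\qquad \lambda\sum_{j=0}^m b_js_j=0 .$$

The vector $s_0=1$, $s_j=(1-\lambda/\alpha_j)^{-1}$ solves the first $m$ equations. The last equation then reads $\lambda f(\lambda)=0$, which holds at the $m+1$ distinct points $\beta_0,\dots,\beta_m$.

## 3. The domains

### A fixed cell

Write points of $\mathbb R^n$ as $(x,t)$, with $x\in\mathbb R^{n-1}$ and height $t\in\mathbb R$. Let $N=3m+1$ and $Y=(0,1)^{n-1}\times(0,N)$. We regard $Y$ as a stack of $N$ layers of height one. For $0<\ell<1/3$ put

$$R=(2\ell,1-\ell)^{n-1},\qquad R'=[\ell,2\ell]\times(2\ell,1-\ell)^{n-2}.$$

Since $b_1+\dots+b_m<1$, we can fix $\ell$ so small that

$$b_1+\dots+b_m<|R|. \tag{3}$$

For $j=1,\dots,m$ define a room and a passage by

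$$B_j=R\times(3j-2,\,3j),\qquad T_j=R'\times(3j-2,\,3j-1).$$

The exterior region and the cell are

$$B_0=Y\setminus\bigcup_{j=1}^m\overline{B_j\cup T_j},\qquad \omega=B_0\cup\bigcup_{j=1}^m(B_j\cup T_j).$$

Thus $\omega=Y\setminus\Sigma$, where the compact set $\Sigma\subset Y$ consists of the flat walls of the rooms and passages. The passage $T_j$ opens into $B_0$ at $x_1=\ell$ and into $B_j$ at $x_1=2\ell$.

```
t = 3j                  +--------------------+
             B_0        |                    |
t = 3j-1         -------+        B_j         |   B_0
                   T_j                       |        <- layer to be squeezed
t = 3j-2         ----------------------------+

x_1 =     0      ℓ      2ℓ                  1-ℓ     1
```

The set $B_0$ is connected. Indeed, it contains a collar of $\partial Y$, which is connected because $n\ge2$, and each of its points is joined to the collar by a horizontal segment in $B_0$. Hence the open set $\omega$ is connected.

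Up to a null set, $\omega$ is a finite union of open boxes contained in $\omega$. By Rellich's theorem on each box, the embedding $H^1(\omega)\subset L^2(\omega)$ is compact. As $\omega$ is connected, Poincaré's inequality therefore holds on $\omega$.

### Squeezing the layers

Put $c_j=\alpha_jb_j\ell^2/|R'|$. We give the layers new heights, recorded by the $N$-periodic step function

$$w_\varepsilon(t)=\begin{cases}\varepsilon^2c_j,&3j-2<t<3j-1\quad\text{(the thin layers)},\\ b_j/|R|,&3j-1<t<3j,\\ h_\varepsilon,&\text{on the other }m+1\text{ layers}.\end{cases}$$

Here $1\le j\le m$, and the constant $h_\varepsilon$ is determined by $\int_0^Nw_\varepsilon=1$. The definition also makes sense for $\varepsilon=0$. We have $h_0>0$ by (3), and $w_\varepsilon\to w_0$ uniformly.

From now on $\varepsilon>0$ is small enough that $h_\varepsilon\ge h_0/2$. For other $\varepsilon$ one may take $\Omega^\varepsilon=\mathbb R^n$. Define

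$$\Phi_\varepsilon(x,t)=\varepsilon\Big(x,\int_0^tw_\varepsilon\Big),\qquad \Omega^\varepsilon=\mathbb R^n\setminus\big(\Phi_\varepsilon(\Sigma)+\varepsilon\mathbb Z^n\big).$$

The map $\Phi_\varepsilon$ is bi-Lipschitz and takes $Y$ onto $(0,\varepsilon)^n$. So $\Omega^\varepsilon$ is an $\varepsilon\mathbb Z^n$-periodic domain with period cell $\Phi_\varepsilon(\omega)$.

The substitution $u=v\circ\Phi_\varepsilon$ identifies $H^1(\Phi_\varepsilon(\omega))$ with $H^1(\omega)$. It turns the integrals of $|\nabla v|^2$ and $|v|^2$ over the period cell into $\varepsilon^nE_\varepsilon(u)$ and $\varepsilon^nM_\varepsilon(u)$, where

$$E_\varepsilon(u)=\frac1{\varepsilon^2}\int_\omega\Big(w_\varepsilon|\nabla_xu|^2+\frac1{w_\varepsilon}|\partial_tu|^2\Big),\qquad M_\varepsilon(u)=\int_\omega w_\varepsilon|u|^2 . \tag{4}$$

The weight $w_0$ vanishes on the passages. Its integral is $b_j$ over each room $B_j$ and $1$ over $\omega$, hence $b_0$ over $B_0$. Therefore

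$$M_0(u)=\|s\|^2\quad\text{whenever }u=s_j\text{ on }B_j\text{ for }j=0,\dots,m. \tag{5}$$

For $s\in\mathbb C^{m+1}$, let $U_s\in H^1(\omega)$ equal $s_j$ on $B_j$ for $0\le j\le m$, and interpolate linearly in $x_1$ along each passage. The choice of $c_j$ gives

$$E_\varepsilon(U_s)=\sum_{j=1}^mc_j|R'|\,\frac{|s_j-s_0|^2}{\ell^2}=q(s). \tag{6}$$

## 4. Convergence of eigenvalues

**Lemma 1.** *Let $\varepsilon\to0$ along a sequence, and let $u_\varepsilon\in H^1(\omega)$ satisfy $M_\varepsilon(u_\varepsilon)=1$ and $E_\varepsilon(u_\varepsilon)\le\Lambda<\infty$. Then a subsequence converges weakly in $H^1(\omega)$ to a function $u$ that equals a constant $s_j$ on each $B_j$, $0\le j\le m$. Moreover, $\|s\|=1$ and $q(s)\le\Lambda$.*

*Proof.* Let $\omega_+$ be the part of $\omega$ outside the thin layers. For some $c>0$ independent of $\varepsilon$, we have $c\varepsilon^2\le w_\varepsilon\le1$ on $\omega$ and $w_\varepsilon\ge c$ on $\omega_+$. By (4),

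$$\|\nabla_xu_\varepsilon\|_{L^2(\omega)}+\|u_\varepsilon\|_{L^2(\omega_+)}\le C,\qquad \|\partial_tu_\varepsilon\|_{L^2(\omega)}+\|\nabla_xu_\varepsilon\|_{L^2(\omega_+)}\le C\varepsilon .$$

Poincaré's inequality bounds $u_\varepsilon$ minus its mean, and the bound in $L^2(\omega_+)$ then controls the mean. So $u_\varepsilon$ is bounded in $H^1(\omega)$. A subsequence converges to some $u$, weakly in $H^1(\omega)$ and strongly in $L^2(\omega)$. The limit satisfies $\partial_tu=0$ on $\omega$ and $\nabla u=0$ on $\omega_+$.

The part of $B_0\cup B_j$ in the $j$th thin layer is a cylinder $G\times(3j-2,3j-1)$, and the taller cylinder $G\times(3j-2,3j)$ still lies in $\omega$. On the taller cylinder $u$ does not depend on $t$. Its gradient vanishes in the upper half, and hence also in the lower half. Thus $\nabla u=0$ on each of the connected sets $B_0,\dots,B_m$, and $u$ equals a constant $s_j$ on $B_j$.

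Strong convergence in $L^2$, uniform convergence of $w_\varepsilon$ and (5) give

$$\|s\|^2=M_0(u)=\lim M_\varepsilon(u_\varepsilon)=1 .$$

Finally, on almost every segment $0<x_1<1-\ell$ running through $T_j$, the function $u$ is absolutely continuous. It equals $s_0$ for $x_1<\ell$ and $s_j$ for $x_1>2\ell$. By Cauchy–Schwarz, $\int_\ell^{2\ell}|\partial_{x_1}u|^2\,dx_1\ge|s_j-s_0|^2/\ell$. Integrate over the cross-section of $T_j$, which has measure $|R'|/\ell$, and use weak lower semicontinuity:

$$q(s)\le\sum_{j=1}^mc_j\int_{T_j}|\partial_{x_1}u|^2\le\liminf\sum_{j=1}^mc_j\int_{T_j}|\partial_{x_1}u_\varepsilon|^2\le\liminf E_\varepsilon(u_\varepsilon)\le\Lambda .\qquad\square$$

For an infinite-dimensional closed subspace $V\subset H^1(\omega)$, the $k$th eigenvalue of $E_\varepsilon$ relative to $M_\varepsilon$ on $V$ is

$$\lambda_k^\varepsilon(V)=\min_{\substack{W\subset V\\ \dim W=k}}\ \max_{0\ne u\in W}\frac{E_\varepsilon(u)}{M_\varepsilon(u)} . \tag{7}$$

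Let $V_{\min}=\{u\in H^1(\omega):u=0\text{ on }B_0\}$, and set $\alpha_{m+1}=\infty$. In the limit, all that matters about a boundary condition is whether the constant function $1$ satisfies it.

**Lemma 2.** *Let $V$ be a closed subspace with $V_{\min}\subset V\subset H^1(\omega)$. For $1\le k\le m+1$,*

$$\lim_{\varepsilon\to0}\lambda_k^\varepsilon(V)=\begin{cases}\beta_{k-1}&\text{if }1\in V,\\ \alpha_k&\text{if }1\notin V.\end{cases}$$

*Proof.* Denote the right side by $\mu_k$. Let $S=\mathbb C^{m+1}$ if $1\in V$, and $S=\{s_0=0\}$ otherwise. If $u\in H^1(\omega)$ equals $s_j$ on each $B_j$, then $u-s_0\in V_{\min}\subset V$. Hence, for such $u$,

$$u\in V\iff s\in S. \tag{8}$$

By (2), the form $q$ restricted to $S$ has an orthonormal eigenbasis $e_1,\dots,e_{\dim S}$ with eigenvalues $\mu_1,\dots,\mu_{\dim S}$.

*Upper bound.* We may assume $\mu_k<\infty$. In (7) take $W=\{U_s:s\in\operatorname{span}(e_1,\dots,e_k)\}$, which lies in $V$ by (8). On this fixed $k$-dimensional space, (5) and (6) give $M_\varepsilon(U_s)=(1+o(1))\|s\|^2$ uniformly and $E_\varepsilon(U_s)\le\mu_k\|s\|^2$. So $\limsup\lambda_k^\varepsilon(V)\le\mu_k$.

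*Lower bound.* Suppose that $\lambda_k^\varepsilon(V)\le\Lambda<\mu_k$ along a sequence $\varepsilon\to0$. In a minimizing subspace for (7), choose $u_\varepsilon$ with $M_\varepsilon(u_\varepsilon)=1$ whose vector of averages over $B_0,\dots,B_m$ is orthogonal to $e_1,\dots,e_{k-1}$. This is possible because orthogonality imposes only $k-1$ linear conditions. Then $E_\varepsilon(u_\varepsilon)\le\Lambda$.

Lemma 1 gives a weak limit $u$ and a vector $s$ with $\|s\|=1$ and $q(s)\le\Lambda$. Since $V$ is weakly closed, $u\in V$, and so $s\in S$ by (8). Since the averages converge, $s\perp e_1,\dots,e_{k-1}$.

If $k\le\dim S$, this forces $q(s)\ge\mu_k>\Lambda$. If $k=\dim S+1$, it forces $s=0$. Both are contradictions. $\square$

## 5. Proof of Theorem 1

For $\theta\in[0,2\pi]^n$, let $V_\theta$ consist of those $u\in H^1(\omega)$ whose traces on the $p$th pair of opposite faces of $Y$ differ by the factor $e^{i\theta_p}$, for $p=1,\dots,n$. Since $B_0$ contains a collar of $\partial Y$, this is a closed subspace containing $V_{\min}$. Under $\Phi_\varepsilon$ it corresponds to the $\theta$-quasiperiodic functions on the period cell of $\Omega^\varepsilon$.

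The Floquet–Bloch theorem (see [10] or [11, §XIII.16]) states that the quasiperiodic eigenvalues $\lambda_k^\varepsilon(V_\theta)$ are continuous in $\theta$ and together make up the spectrum:

$$\sigma(\mathcal A_{\Omega^\varepsilon})=\bigcup_{k\ge1}[\lambda_k^-,\lambda_k^+],\qquad \lambda_k^-=\min_\theta\lambda_k^\varepsilon(V_\theta),\quad \lambda_k^+=\max_\theta\lambda_k^\varepsilon(V_\theta). \tag{9}$$

The walls cause no difficulty here. The Floquet transform commutes with $\nabla$ on any periodic open set, and the cell spectra are discrete by the compact embedding of Section 3.

Write $V_{\rm per}$ and $V_{\rm anti}$ for $V_\theta$ with $\theta=(0,\dots,0)$ and $\theta=(\pi,\dots,\pi)$, respectively. Enlarging $V$ can only decrease (7), so

$$\lambda_k^\varepsilon(H^1(\omega))\le\lambda_k^-\le\lambda_k^\varepsilon(V_{\rm per}),\qquad \lambda_k^\varepsilon(V_{\rm anti})\le\lambda_k^+\le\lambda_k^\varepsilon(V_{\min}).$$

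The spaces $H^1(\omega)$ and $V_{\rm per}$ contain $1$, while $V_{\rm anti}$ and $V_{\min}$ do not. Lemma 2 therefore gives

$$\lambda_k^-\to\beta_{k-1},\qquad\lambda_k^+\to\alpha_k\qquad(1\le k\le m+1). \tag{10}$$

Also $\lambda_1^-=0$, because $E_\varepsilon(1)=0$. By (1) and $\alpha_{m+1}=\infty$, for all small $\varepsilon$ we have

$$0=\lambda_1^-<\lambda_1^+<\lambda_2^-<\dots<\lambda_m^+<\lambda_{m+1}^-<L<\lambda_{m+1}^+ .$$

The bands with $k>m+1$ lie in $[\lambda_{m+1}^-,\infty)$, so they add nothing to the spectrum in $[0,L]$. Theorem 1 follows with $\alpha_j^\varepsilon=\lambda_j^+$ and $\beta_j^\varepsilon=\lambda_{j+1}^-$. $\blacksquare$

## 6. Proof of Theorem 2

We now let the data $z=(\alpha_1,\beta_1,\dots,\alpha_m,\beta_m)$ vary. Let $z^*$ be the prescribed value, and choose $\ell$ for $z^*$. Let $Q\subset\mathbb R^{2m}$ be a closed ball centered at $z^*$, so small that (1) and (3) hold throughout $Q$. The cell $\omega$ and the spaces $V_\theta$ are then the same for all $z\in Q$. Only the weight $w_{\varepsilon,z}$ depends on $z$.

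For a small $\varepsilon_0>0$, the numbers $b_j$, $c_j$ and $h_\varepsilon$ are smooth positive functions of $(\varepsilon,z)\in[0,\varepsilon_0]\times Q$. The factor $\varepsilon^2$ on the thin layers cancels in a ratio of two weights. Hence there is a constant $K$ such that

$$e^{-K|z-z'|}\le\frac{w_{\varepsilon,z'}}{w_{\varepsilon,z}}\le e^{K|z-z'|}\qquad(z,z'\in Q,\ \ 0<\varepsilon\le\varepsilon_0).$$

By (4), (7) and (9), it follows that

$$e^{-2K|z-z'|}\lambda_k^\pm(\varepsilon,z)\le\lambda_k^\pm(\varepsilon,z')\le e^{2K|z-z'|}\lambda_k^\pm(\varepsilon,z). \tag{11}$$

So the band edges are continuous in $z$. The limits (10) hold at every point of $Q$. Applying them on arbitrarily fine finite nets of $Q$ and using (11) shows that they are uniform on $Q$. In particular, $\lambda_{m+1}^+>L$ throughout $Q$ for small $\varepsilon$, and the continuous maps

$$F_\varepsilon(z)=\big(\lambda_j^+(\varepsilon,z),\,\lambda_{j+1}^-(\varepsilon,z)\big)_{j=1}^m\in\mathbb R^{2m}$$

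converge uniformly on $Q$ to the identity.

For every small $\varepsilon$, the continuous map $z\mapsto z^*+z-F_\varepsilon(z)$ therefore sends $Q$ into itself. By Brouwer's theorem it has a fixed point $z_\varepsilon$, which means that $F_\varepsilon(z_\varepsilon)=z^*$.

For the domain built from $\varepsilon$ and $z_\varepsilon$, the first $m$ bands are $[\beta_{j-1}^*,\alpha_j^*]$, $1\le j\le m$, where $\beta_0^*=0$. The next band starts at $\beta_m^*$ and extends beyond $L$, and all later bands lie in $[\beta_m^*,\infty)$. The gaps in $[0,L]$ are thus exactly the prescribed intervals. $\blacksquare$

## References

1. A. Khrabustovskyi, *Opening up and control of spectral gaps of the Laplacian in periodic domains*, J. Math. Phys. 55 (2014), 121502; arXiv:1308.4091.
2. A. Khrabustovskyi and E. Khruslov, *Gaps in the spectrum of the Neumann Laplacian generated by a system of periodically distributed traps*, arXiv:1301.2926.
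3. A. Khrabustovskyi and E. Khruslov, *Creating and controlling band gaps in periodic media with small resonators*, arXiv:2212.08100.
4. D. Barseghyan and A. Khrabustovskyi, *Gaps in the spectrum of a periodic quantum graph with periodically distributed δ′-type interactions*, arXiv:1502.04664.
5. P. Exner and A. Khrabustovskyi, *Gap control by singular Schrödinger operators in a periodically structured metamaterial*, J. Math. Phys. Anal. Geom. 14 (2018), 270–285.
6. A. Khrabustovskyi, *Periodic quantum graphs with predefined spectral gaps*, arXiv:2005.11360.
7. A. Khrabustovskyi and A. Muranova, *Periodic discrete graphs with prescribed spectrum*, arXiv:2606.06398.
8. Y. Colin de Verdière, *Construction de laplaciens dont une partie finie du spectre est donnée*, Ann. Sci. École Norm. Sup. (4) 20 (1987), 599–615.
9. J. K. Hale and G. Raugel, *Reaction-diffusion equation on thin domains*, J. Math. Pures Appl. 71 (1992), 33–95.
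10. P. Kuchment, *An overview of periodic elliptic operators*, Bull. Amer. Math. Soc. 53 (2016), 343–414.
11. M. Reed and B. Simon, *Methods of Modern Mathematical Physics IV: Analysis of Operators*, Academic Press, 1978.
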